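\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{assumption}[definition]{Assumption}

\title{A short proof of uniqueness for stochastic differential equations in Hilbert spaces with H\"older drift}
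\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov proved that the equation
\[
dX_t=(AX_t+b(X_t))\,dt+(-A)^{-\gamma/2}dW_t
\]
in a Hilbert space has a unique strong solution for every bounded $\alpha$-H\"older drift $b$, provided that $\gamma<3$ and $\alpha$ exceeds an explicit threshold. We give a short proof based on finite-dimensional It\^o calculus. The idea is to estimate the Jacobian of the Galerkin flow in terms of itself, uniformly in the dimension. The proof needs no case distinctions and works for all $\gamma\ge0$ and $\alpha>\frac{\gamma-1}{\gamma+1}$, which strictly contains the original range.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about regularization by noise for the evolution equation
\begin{equation}\label{eq:SDE}
dX_t=(AX_t+b(X_t))\,dt+(-A)^{-\gamma/2}dW_t,\qquad X_0=x_0,
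\end{equation}
in a separable Hilbert space $H$. The operator $-A$ is positive and self-adjoint, with eigenvectors $e_k$ and eigenvalues $\lambda_k$. The noise $W$ is a cylindrical Brownian motion, and the drift $b\colon H\to H$ is bounded and $\alpha$-H\"older continuous. The basic example is the stochastic heat equation
\begin{equation}\label{eq:heat}
dX_t=(\Delta X_t+b(X_t))\,dt+(-\Delta)^{-\gamma/2}dW_t
\end{equation}
in $L^2([0,1]^d)$, with a drift that may be nonlocal.

Da Prato and Flandoli \cite{DF} obtained pathwise uniqueness by a Zvonkin transformation. They assumed that $\sum_k\lambda_k^{-1}\|\langle b,e_k\rangle\|_{\C^\alpha}^2<\infty$, which for \eqref{eq:heat} restricts the structure of $b$ as soon as $d\ge2$. Anzeletti, Butkovsky, Gerencs\'er and Shaposhnikov \cite[Theorem~2.4]{ABGS} removed this assumption. They proved strong existence and pathwise uniqueness when $\sum_k\lambda_k^{-1-\gamma}<\infty$ and
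\begin{equation}\label{eq:old}
\alpha>\frac{\gamma}{\gamma+1}\ \ (0\le\gamma\le1),\qquad
\alpha>\frac12\ \ (1\le\gamma\le\tfrac32),\qquad
\alpha>\sqrt{\frac{\gamma-1}{2}}\ \ (\tfrac32\le\gamma<3).
\end{equation}
Their proof compares solutions with the Gaussian solution of the linear equation. It uses two-point and four-point Cameron--Martin estimates, the stochastic sewing lemma in Hilbert spaces \cite{Le20,Le23} and a lemma for taming singularities. It ends with a buckling argument in two H\"older norms and an optimization of exponents.

We give a shorter proof, which also yields a larger range of exponents, see Theorem~\ref{thm:main}. We make no comparison with a Gaussian process, so the four-point error terms never arise. Instead we take a smooth finite-dimensional approximation of \eqref{eq:SDE} and let $M$ be a weighted $L^2$ norm of the Jacobian of its flow on $[0,T]$. There are three steps.
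\begin{enumerate}
\item It\^o's isometry bounds the gradient of the transition semigroup of the \emph{nonlinear} equation in terms of $M$.
\item This gradient is exactly the conditional expectation of the forcing term in the equation for the Jacobian. A telescoping sum then gives $M\le1+CT^\eps M^2$ with $C$ independent of the approximation. Hence $M\le 2$ for small $T$.
\item The Jacobian bound implies stability under adapted perturbations of the drift. So the approximations form a Cauchy sequence, and they converge to every solution. This gives existence and uniqueness together.
\end{enumerate}

The individual tools are known. From \cite{ABGS} we take the use of the inf-convolution of \cite{LL} as a dimension-free substitute for mollification, and the idea of measuring perturbations both in $H$ and in a Sobolev subspace. Step~1 is a variant of the Bismut--Elworthy--Li argument \cite{EL} in which, as in \cite{HM}, the noise compensates only part of a perturbation. The telescoping in Step~2 goes back to the mixingale inequality of McLeish \cite{McL}, and it is also the mechanism behind stochastic sewing. Step~3 is Alekseev's formula \cite{Al}; regularity of a flow was used to prove uniqueness for SDEs in \cite{Sh}. In a fixed finite dimension, Jacobian bounds for H\"older drifts were obtained in \cite{FGP} through a Zvonkin-type transformation. Our contribution is the closed, dimension-free inequality for $M$. It relies on the Markov property, so unlike the method of \cite{ABGS} it offers no route to fractional noise.

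\paragraph{The works \cite{ABOS} and \cite{LYL}.}
Addona, Bignamini, Orrieri and Scarpa \cite{ABOS} removed the structural assumption of \cite{DF} independently of \cite{ABGS}, for $\gamma\le1$ and under a further trace condition. They use uniform estimates for finite-dimensional Kolmogorov equations and also allow singular drifts. Lu, Yang and Li \cite{LYL} consider cylindrical noise and drifts $(-A)^\nu f$, and find the sharp H\"older threshold for the Laplacian on an interval. Their results contain the case $\gamma=0$ of Theorem~\ref{thm:main}. They assume throughout that $\sum_k\lambda_k^{-1}<\infty$, which excludes \eqref{eq:heat} for $d\ge2$. They also use It\^o's isometry to bound a gradient in mean square, in their case for the Ornstein--Uhlenbeck semigroup. To our knowledge, the range \eqref{eq:cond} below has not been reached before.

\paragraph{Convention on constants.}
Constants denoted by $C$ may differ between occurrences. They depend only on $\alpha$, $\gamma$ and $\|b\|_{\C^\alpha}$. In particular they depend neither on the dimension nor on the derivatives of an approximating drift.

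\section{Main results}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$, and $\|\xi\|_{L^2}=(\E|\xi|^2)^{1/2}$. For $\alpha\in(0,1]$, the class $\C^\alpha$ consists of the maps $f$ with
\[
\|f\|_{\C^\alpha}:=\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}<\infty .
\]
The hypotheses on the linear part are those of \cite{ABGS}.

\begin{assumption}\label{ass}
The operator $A$ is self-adjoint, and $Ae_k=-\lambda_ke_k$ for an orthonormal basis $(e_k)_{k\in\N}$ of $H$ and numbers $\lambda_k>0$. Moreover, $\gamma\ge0$ and $\sum_k\lambda_k^{-1-\gamma}<\infty$.
\end{assumption}

Since $\lambda_k\to\infty$, we may list the eigenvalues in nondecreasing order. The stochastic convolution
\[
Z_t=\int_0^te^{(t-r)A}(-A)^{-\gamma/2}\,dW_r
\]
satisfies $\E\langle Z_t,e_k\rangle^2\le\lambda_k^{-1-\gamma}$. It is classical that under Assumption~\ref{ass} it has a version with continuous paths in $H$, see \cite{IMMTZ}, and we fix such a version. As in \cite{ABGS}, time runs over $[0,1]$.

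\begin{definition}
Let $W$ be a cylindrical Brownian motion with respect to a complete filtration $(\F_t)$. A \emph{solution} of \eqref{eq:SDE} is a continuous $(\F_t)$-adapted process $X$ in $H$ such that, almost surely,
\[
X_t=e^{tA}x_0+\int_0^te^{(t-r)A}b(X_r)\,dr+Z_t,\qquad t\in[0,1].
\]
It is \emph{strong} if it is adapted to the augmented filtration of $W$. \emph{Pathwise uniqueness} means that any two solutions with the same $x_0$, $W$ and $(\F_t)$ are indistinguishable.
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $x_0\in H$, $\alpha\in(0,1]$ and $b\in\C^\alpha(H,H)$. If
\begin{equation}\label{eq:cond}
\alpha>\frac{\gamma-1}{\gamma+1},\qquad\text{that is,}\qquad(1-\alpha)(1+\gamma)<2,
\end{equation}
then \eqref{eq:SDE} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

This contains the theorem of \cite{ABGS}. Indeed, \eqref{eq:cond} is automatic for $\gamma\le1$. For $1\le\gamma<3$, condition \eqref{eq:old} gives $\alpha>\frac12>\frac{\gamma-1}{\gamma+1}$.

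The Dirichlet Laplacian on $[0,1]^d$ has $\lambda_k\asymp k^{2/d}$, so the theorem has the following consequence.

\begin{corollary}
Let $d\in\N$, $H=L^2([0,1]^d)$, $\alpha\in(0,1]$ and $b\in\C^\alpha(H,H)$. Equation \eqref{eq:heat} with Dirichlet boundary conditions has a unique strong solution whenever $\gamma\ge0$, $\gamma>d/2-1$ and \eqref{eq:cond} holds. Such a $\gamma$ exists if $\alpha>1-4/d$.
\end{corollary}

The resulting lower bounds on $\alpha$ compare as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
d&1&2&3&4&5&6&7&\ge8\\ \hline
\text{\cite{ABGS}}&0&0&\frac13&\frac12&\frac12&\frac1{\sqrt2}&\frac{\sqrt3}2&\text{not covered}\\ \hline
\text{this note}&0&0&0&0&\frac15&\frac13&\frac37&1-\frac4d\\ \hline
\end{array}
\]

\begin{remark}
Condition \eqref{eq:cond} is the one suggested by scaling. The $k$-th mode of $Z$ has size $\sigma_k=\lambda_k^{-(1+\gamma)/2}$ and relaxes in time $\lambda_k^{-1}$. During this time, an oscillation of the drift of size $\sigma_k^\alpha$ moves the solution by $\lambda_k^{-1}\sigma_k^\alpha$. This is $o(\sigma_k)$ exactly when \eqref{eq:cond} holds. This is only a heuristic: we do not prove that \eqref{eq:cond} is necessary.
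\end{remark}

\section{Proofs}

Section~\ref{sec:avg} carries out Step~1 of the introduction, and Section~\ref{sec:int} carries out Steps~2 and~3. The only use of \eqref{eq:cond} is that it lets us fix a number $\kappa\in(0,1)$ with
\[
1-\alpha<\kappa<\frac2{1+\gamma}.
\]
We put $\rho=\kappa\gamma$, so that $\kappa+\rho<2$. We also write $K=\|b\|_{\C^\alpha}$ and $\E^s=\E[\,\cdot\mid\F_s]$.

\subsection{Averaging properties of the Galerkin semigroup}\label{sec:avg}

Let $\Pi_n$ be the orthogonal projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. For $v\in H_n$ and $\sigma\in\R$, put $|v|_\sigma=|(-A)^{\sigma/2}v|$. Let $b_n\colon H_n\to H_n$ be the convolution of $\Pi_nb|_{H_n}$ with a smooth probability density on $H_n$ supported in the ball of radius $1/n$. Then $b_n$ lies in the class $C_b^\infty$ of bounded smooth maps with bounded derivatives, and
\begin{equation}\label{eq:bn}
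\|b_n\|_{\C^\alpha}\le K,\qquad |b_n(x)-\Pi_nb(x)|\le Kn^{-\alpha}\quad(x\in H_n).
\end{equation}
Until the proof of Theorem~\ref{thm:main}, we fix $n$ and work with the equation
\begin{equation}\label{eq:Gal}
dX_t=(AX_t+b_n(X_t))\,dt+dN_t\quad\text{in }H_n,\qquad N:=(-A)^{-\gamma/2}\Pi_nW.
\end{equation}

We use only textbook facts about this smooth equation, see for instance \cite{Ku}. It generates a flow $\Phi_{s,t}(x)$ that is smooth in $x$. The family $(\Phi_{s,s+u})_{u\ge0}$ is independent of $\F_s$ and is distributed like $(\Phi_{0,u})_{u\ge0}$. Put
\[
X^x_t=\Phi_{0,t}(x),\qquad J^x_t=D\Phi_{0,t}(x),\qquad P_tf(x)=\E f(X_t^x).
\]
The Jacobian solves
\begin{equation}\label{eq:J}
\partial_tJ_t^x=(A+Db_n(X^x_t))J^x_t,\qquad J_0^x=I.
\end{equation}
For $f\in C_b^\infty$, scalar or vector valued, $P_tf$ is a classical solution of the Kolmogorov equation, and $DP_tf(x)h=\E[Df(X_t^x)J_t^xh]$. By the flow property and the chain rule, $(X^x_t,J^x_th)$ is a time-homogeneous Markov process. In particular,
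\begin{equation}\label{eq:Markov}
\E^s\big[Df(X^x_r)J^x_rh\big]=DP_{r-s}f(X_s^x)\,J_s^xh,\qquad s\le r.
\end{equation}

The quantity to be estimated is
\[
M(T)=\sup\big\{\|(I-tA)^{\rho/2}J^x_th\|_{L^2}:\ 0\le t\le T,\ x,h\in H_n,\ |h|\le1\big\},\qquad T\in[0,1].
\]
By \eqref{eq:J}, the map $t\mapsto(I-tA)^{\rho/2}J_t^x$ is Lipschitz on $[0,1]$, uniformly in $x$ and $\omega$, with a constant depending on $n$. So $M$ is finite, continuous and nondecreasing, and $M(0)=1$. By its definition,
\begin{equation}\label{eq:M}
\|J_t^xh\|_{L^2}\le M(T)|h|,\qquad \E|J_t^xh|_\rho^2\le M(T)^2\,t^{-\rho}|h|^2,\qquad 0<t\le T.
\end{equation}

We first need an interpolation inequality whose constant does not depend on $n$.

\begin{lemma}\label{lem:interp}
Let $\cL$ be a linear functional on $C_b^\infty(H_n,\R)$ such that $|\cL f|\le L\|f\|_\infty^{\kappa}\|\nabla f\|_\infty^{1-\kappa}$ for all $f$. Then $|\cL f|\le CL\|f\|_{\C^\alpha}$ for all $f$.
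\end{lemma}

\begin{proof}
Let $\|f\|_{\C^\alpha}\le1$. For an integer $j\ge0$, the function $g_j(x)=\inf_y\{f(y)+2^{j(1-\alpha)}|x-y|\}$ is $2^{j(1-\alpha)}$-Lipschitz, and
\[
0\le f-g_j\le\sup_{r\ge0}\big(r^\alpha-2^{j(1-\alpha)}r\big)\le2^{-j\alpha},
\]
because the bracket is nonpositive for $r\ge2^{-j}$. Mollifying $g_j$ at scale $2^{-j}$ gives $f_j\in C_b^\infty$ with
\[
\|f-f_j\|_\infty\le2\cdot2^{-j\alpha},\qquad\|\nabla f_j\|_\infty\le2^{j(1-\alpha)}.
\]
For all large $j$ the function $f$ itself satisfies these two bounds, and for those $j$ we take $f_j=f$ instead. Then $f=f_0+\sum_{j\ge0}(f_{j+1}-f_j)$ is a finite sum, and
\[
|\cL f|\le CL\sum_{j\ge0}2^{-j\alpha\kappa}\,2^{j(1-\alpha)(1-\kappa)}=CL\sum_{j\ge0}2^{j(1-\alpha-\kappa)}\le CL.\qedhere
\]
\end{proof}

The next lemma bounds the gradient of the semigroup in terms of the Jacobian.

\begin{lemma}\label{lem:grad}
For $0<t\le T\le1$ and $x,h\in H_n$,
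\[
|DP_tb_n(x)h|^2\le CM(T)^2\,t^{-1-\kappa}\int_{t/2}^t\E|J_u^xh|_\rho^2\,du.
\]
\end{lemma}

\begin{proof}
Take $f\in C_b^\infty(H_n,\R)$ and put $\varphi_u=\nabla P_{t-u}f(X_u^x)$. It\^o's formula gives
\[
f(X_t^x)-P_tf(x)=\int_0^t\langle\varphi_u,dN_u\rangle .
\]
Also $|\varphi_u|\le M(T)\|\nabla f\|_\infty$ by \eqref{eq:M}. It\^o's isometry and this pointwise bound give, respectively,
\[
\int_0^t\E|\varphi_u|_{-\gamma}^2\,du\le\|f\|_\infty^2,\qquad\int_0^t\E|\varphi_u|^2\,du\le tM(T)^2\|\nabla f\|_\infty^2.
\]
Since $\rho=\kappa\gamma$, H\"older's inequality in the eigenbasis shows that $|v|_{-\rho}\le|v|_{-\gamma}^\kappa|v|^{1-\kappa}$. Using H\"older's inequality again, and $M(T)\ge1$, we get
\[
\int_0^t\E|\varphi_u|_{-\rho}^2\,du\le t^{1-\kappa}M(T)^2\,\|f\|_\infty^{2\kappa}\|\nabla f\|_\infty^{2(1-\kappa)}.
\]
Taking expectations in \eqref{eq:Markov} shows that $DP_tf(x)h=\E\langle\varphi_u,J_u^xh\rangle$ for every $u\in[0,t]$. We average over $u\in[t/2,t]$ and use $|\langle v,v'\rangle|\le|v|_{-\rho}|v'|_\rho$ and the Cauchy--Schwarz inequality:
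\[
|DP_tf(x)h|\le2M(T)\,t^{-\frac{1+\kappa}2}\Big(\int_{t/2}^t\E|J_u^xh|_\rho^2\,du\Big)^{1/2}\|f\|_\infty^\kappa\|\nabla f\|_\infty^{1-\kappa}.
\]
By Lemma~\ref{lem:interp}, the product of the last two factors may be replaced by $C\|f\|_{\C^\alpha}$. Now take $f=\langle b_n,e\rangle$ with $|e|=1$, so that $\|f\|_{\C^\alpha}\le K$, and take the supremum over $e$.
\end{proof}

\subsection{Integral estimates and proof of the main result}\label{sec:int}

The following lemma controls a time integral through the conditional expectations of its integrand. Since $\max(\rho,1)<2-\kappa$, we can fix $p\in(1,2)$ with
\begin{equation}\label{eq:p}
\frac\rho2<\frac1p<1-\frac\kappa2 .
\end{equation}

\begin{lemma}\label{lem:int}
Let $(F_r)_{r\in[0,t]}$ be a bounded, continuous, adapted process in $H_n$, and let $w\in L^p(0,t)$. Suppose that $\|\E^sF_r\|_{L^2}\le(r-s)^{-\kappa/2}w(r)$ for $0\le s<r<t$. Then
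\[
\Big\|\int_0^tF_r\,dr\Big\|_{L^2}\le C\,t^{1-\frac1p-\frac\kappa2}\|w\|_{L^p(0,t)}.
\]
\end{lemma}

\begin{proof}
For $k\ge0$ let $\ell_k=2^{-k}t$. Put $F_r^k=\E^{r-\ell_k}F_r$ if $r>\ell_k$, and $F^k_r=0$ otherwise. We integrate these as $L^2(\Omega)$-valued functions of $r$. We have $F^0=0$, and $\|F_r-F_r^k\|_{L^2}\le\|F_r-F_{r-\ell_k}\|_{L^2}\to0$ for each $r>0$. By dominated convergence,
\[
\int_0^tF_r\,dr=\sum_{k\ge0}\int_0^tG^k_r\,dr\quad\text{in }L^2(\Omega),\qquad G^k:=F^{k+1}-F^k.
\]
By hypothesis, $\|G_r^k\|_{L^2}\le3\ell_k^{-\kappa/2}w(r)$. If $0\le r'<r-\ell_k$, then $G^k_{r'}$ is $\F_{r-\ell_k}$-measurable and $\E^{r-\ell_k}G_r^k=0$, so $\E\langle G^k_r,G^k_{r'}\rangle=0$. Therefore
\[
\Big\|\int_0^tG_r^k\,dr\Big\|_{L^2}^2\le9\ell_k^{-\kappa}\iint_{|r-r'|\le\ell_k}w(r)w(r')\,dr\,dr'\le9\ell_k^{-\kappa}(2\ell_k)^{2-\frac2p}\|w\|_{L^p(0,t)}^2,
\]
where the last step is Young's convolution inequality. Take square roots and sum over $k$. The series is geometric and converges by \eqref{eq:p}.
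\end{proof}

We can now close the estimate for $M$.

\begin{proposition}\label{prop:J}
For all $t\in[0,1]$ and $x,h\in H_n$, we have $\|J_t^xh\|_{L^2}\le C|h|$.
\end{proposition}

\begin{proof}
Fix $0<t\le T\le1$, $x\in H_n$ and $|h|\le1$, and put $g_r=Db_n(X_r^x)J_r^xh$. Let $0\le s<r\le t$. By \eqref{eq:Markov},
\[
\E^sg_r=DP_{r-s}b_n(X_s^x)\,J_s^xh .
\]
Apply Lemma~\ref{lem:grad} at the point $X_s^x$ in the direction $J_s^xh$. By the Markov property, the expectation on its right-hand side becomes $\E^s|J^x_{s+u}h|_\rho^2$. Hence
\begin{equation}\label{eq:g}
\E|\E^sg_r|^2\le CM(T)^2(r-s)^{-1-\kappa}\int_{(s+r)/2}^r\E|J_u^xh|_\rho^2\,du\le CM(T)^4(r-s)^{-\kappa}r^{-\rho},
\end{equation}
where the last step uses \eqref{eq:M} and $u\ge r/2$.

Let $S_r=(I-tA)^{\rho/2}e^{(t-r)A}$. Variation of constants in \eqref{eq:J} gives
\[
(I-tA)^{\rho/2}J_t^xh=S_0h+\int_0^tS_rg_r\,dr .
\]
For $\lambda>0$ and $0\le r<t$ we have $1+t\lambda\le\frac t{t-r}e^{(t-r)\lambda}$. Since $\rho<2$, the operator norm of $S_r$ is therefore at most $(\frac t{t-r})^{\rho/2}$. Thus $|S_0h|\le1$, and by \eqref{eq:g} Lemma~\ref{lem:int} applies to $F_r=S_rg_r$ with
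\[
w(r)=CM(T)^2\Big(\frac t{r(t-r)}\Big)^{\rho/2},\qquad\|w\|_{L^p(0,t)}\le CM(T)^2\,t^{\frac1p-\frac\rho2}.
\]
The bound on $\|w\|_{L^p(0,t)}$ holds because $p\rho<2$. Taking the supremum over $t$, $x$ and $h$, we obtain
\begin{equation}\label{eq:closed}
M(T)\le1+C\,T^{\eps}M(T)^2,\qquad\eps:=1-\frac{\kappa+\rho}2>0.
\end{equation}
With this constant $C$, choose $T_0\in(0,1]$ such that $CT_0^\eps\le1/8$. By \eqref{eq:closed}, $M$ cannot take the value $2$ on $[0,T_0]$. Since $M$ is continuous and $M(0)=1$, it follows that $M(T_0)<2$. The Markov property and \eqref{eq:M} now give $\|J^x_{s+u}h\|_{L^2}\le2\|J_s^xh\|_{L^2}$ for $u\le T_0$. Iterating, $\|J_t^xh\|_{L^2}\le2^{\lceil1/T_0\rceil}|h|$ for all $t\le1$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $x\in H_n$, and let $\xi$ and $Y$ be continuous adapted processes in $H_n$, with $\xi$ bounded, such that
\[
dY_t=(AY_t+b_n(Y_t)+\xi_t)\,dt+dN_t,\qquad Y_0=x.
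\]
Then $\|Y_t-X_t^x\|_{L^2}\le C\int_0^t\|\xi_s\|_{L^2}\,ds$ for all $t\in[0,1]$.
\end{corollary}

\begin{proof}
Fix $\omega$, and let $\Psi_{s,t}$ be the flow of the ordinary differential equation $\dot y=V(s,y)$, where $V(s,y)=A(y+N_s)+b_n(y+N_s)$. Then
\[
\Phi_{s,t}(y)=\Psi_{s,t}(y-N_s)+N_t,\qquad\partial_s\Psi_{s,t}(y)=-D\Psi_{s,t}(y)V(s,y).
\]
The path $y_s=Y_s-N_s$ satisfies $\dot y_s=V(s,y_s)+\xi_s$. By the chain rule, $\frac d{ds}\Phi_{s,t}(Y_s)=D\Phi_{s,t}(Y_s)\xi_s$, and so
\[
Y_t-X_t^x=\int_0^tD\Phi_{s,t}(Y_s)\,\xi_s\,ds .
\]
The pair $(Y_s,\xi_s)$ is $\F_s$-measurable, while $D\Phi_{s,t}(y)$ is independent of $\F_s$ and distributed like $J^y_{t-s}$. By Proposition~\ref{prop:J}, the integrand has $L^2$ norm at most $C\|\xi_s\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $n$ vary, and let $X^n$ be the solution of \eqref{eq:Gal} started from $\Pi_nx_0$. If a solution of \eqref{eq:SDE} is given, denote it by $X^\infty$, and put $b_\infty=b$ and $\Pi_\infty=I$. For $m\le\infty$,
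\begin{equation}\label{eq:mild}
X_t^m=e^{tA}\Pi_mx_0+\int_0^te^{(t-r)A}b_m(X_r^m)\,dr+\Pi_mZ_t .
\end{equation}
Let $n<m\le\infty$ and $Y=\Pi_nX^m$. Applying $I-\Pi_n$ to \eqref{eq:mild} gives
\[
\|X_t^m-Y_t\|_{L^2}\le\delta_n:=|x_0-\Pi_nx_0|+\frac K{\lambda_{n+1}}+\Big(\sum_{k>n}\lambda_k^{-1-\gamma}\Big)^{1/2},
\]
and $\delta_n\to0$ by Assumption~\ref{ass}. Applying $\Pi_n$ to \eqref{eq:mild} shows that $Y$ solves the equation of Corollary~\ref{cor:stab} with $x=\Pi_nx_0$ and $\xi=\Pi_nb_m(X^m)-b_n(Y)$. By \eqref{eq:bn} and the H\"older continuity of $b$,
\[
|\xi_s|\le2Kn^{-\alpha}+K|X^m_s-Y_s|^\alpha .
\]
Jensen's inequality and Corollary~\ref{cor:stab} therefore give
\begin{equation}\label{eq:Cauchy}
\sup_{t\in[0,1]}\|X_t^m-X_t^n\|_{L^2}\le\delta_n+C(n^{-\alpha}+\delta_n^\alpha),\qquad n<m\le\infty .
\end{equation}

\textbf{Pathwise uniqueness.} By \eqref{eq:Cauchy} with $m=\infty$, every solution coincides at each time $t$ with the $L^2$ limit of $X_t^n$. The processes $X^n$ depend only on $x_0$ and $W$. So two solutions agree almost surely at each time, and by continuity they are indistinguishable.

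\textbf{Strong existence.} Take $(\F_t)$ to be the augmented filtration of $W$. By \eqref{eq:Cauchy} with $m<\infty$, the sequence $X^n$ converges in $L^2([0,1]\times\Omega;H)$ to a progressively measurable process $\bar X$. Since
\[
|b_n(X^n)-b(\bar X)|\le Kn^{-\alpha}+K|X^n-\bar X|^\alpha+|(I-\Pi_n)b(\bar X)|,
\]
also $b_n(X^n)\to b(\bar X)$ in this space. Define the continuous adapted process
\[
X_t=e^{tA}x_0+\int_0^te^{(t-r)A}b(\bar X_r)\,dr+Z_t .
\]
Passing to the limit in \eqref{eq:mild} shows that $X=\bar X$ almost everywhere on $[0,1]\times\Omega$. We may therefore replace $\bar X$ by $X$ in the integral, and $X$ is a strong solution.
\end{proof}

\end{document}
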